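\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}

\title[Strongly regular graphs of lines]
{Strongly regular graphs of lines\\ on smooth quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in any characteristic other than $2$ or $3$, exactly ten
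connected non-complete strongly regular graphs are realized by lines on smooth
quartic surfaces. For one of them, the Petersen graph, we give a geometric
construction, solving a problem of Dolgachev and Pokora.
\end{abstract}

\maketitle

\section{Introduction}

Each of the $27$ lines on a smooth cubic surface meets ten others. Two lines
have one common neighbor if they meet and five if they are skew. Thus the
incidence graph is strongly regular, with parameters
$(n,k,\lambda,\mu)=(27,10,1,5)$.

A general quartic has no lines, but special quartics carry similar
configurations. For example, if the $a_i$ and $b_j$ are general linear forms,
the surface $a_1a_2a_3a_4=b_1b_2b_3b_4$ contains sixteen lines whose incidence
graph is the $4\times4$ grid. Recently, Dolgachev and Pokora~\cite{DP}
realized two different strongly regular graphs with parameters $(40,12,2,4)$,
one on a hyperplane section of the Burkhardt quartic and the other on Schur's
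quartic. They pose the following problem.

\begin{problem}[Dolgachev and Pokora {\cite[\S\,1]{DP}}]\label{problem}
\leavevmode
\begin{enumerate}
\item Given a connected regular graph, decide whether it is the incidence
graph of a set of lines on a smooth quartic and, if so, construct the quartic
geometrically.
\item In particular, find a geometric construction for the Petersen graph.
\end{enumerate}
\end{problem}

Over~$\C$, existence is a question about lattices, see~\cite{DIS,D.lines}. It
is noted in~\cite{DP} that, for $3$-regular graphs, this question can be
approached through Degtyarev's classification of split hyperplane
sections~\cite{D.split}. Dolgachev and Pokora ask for answers that are valid
in all but a few small characteristics, and they single out part~(2) as open.

\begin{convention}
As in~\cite{DP}, the ground field~$\Bbbk$ is algebraically closed of
characteristic $p\ne2,3$, possibly $p=0$. A graph is \emph{realized} on a
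surface if it is the incidence graph of some set of lines on it, not
necessarily of all lines. Strongly regular graphs are assumed connected and
not complete.
\end{convention}

Our first theorem settles the existence question for strongly regular graphs.

\begin{theorem}[see \S\,\ref{s.proof}]\label{th.main}
A strongly regular graph is realized on a smooth quartic $X\subset\PP^3$
over~$\Bbbk$ if and only if it is one of the following ten graphs:
\[
\begin{array}{lll}
\text{graph}&(n,k,\lambda,\mu)&\text{see}\\\hline
K(k,k),\ k=2,3,4&(2k,k,0,k)&\S\,\ref{s.Fermat}\\
\text{the pentagon}&(5,2,0,1)&\S\,\ref{s.Fermat}\\
\text{the $3\times3$ grid}&(9,4,1,2)&\S\,\ref{s.Fermat}\\
\text{the Petersen graph}&(10,3,0,1)&\S\,\ref{S.Petersen}\\
\text{the Clebsch graph}&(16,5,0,2)&\S\,\ref{S.Clebsch}\\
\text{the $4\times4$ grid}&(16,6,2,2)&\S\,\ref{s.Fermat}\\
\text{the collinearity graphs of $W(3)$ and $Q(4,3)$}&(40,12,2,4)&\S\,\ref{s.40}
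\end{array}
\]
Here, $W(3)$ and $Q(4,3)$ are the two generalized quadrangles of order $(3,3)$.
\end{theorem}

The second theorem solves Problem~\ref{problem}(2). Removing a vertex from the
Petersen graph leaves a hexagon and three further vertices, each joined to a
pair of opposite vertices of the hexagon. It turns out that the corresponding
nine lines can be chosen freely.

\begin{theorem}[see \S\,\ref{s.construction}]\label{th.Petersen}
Let $a_1,\dots,a_6$ be the sides of a general skew hexagon in~$\PP^3$, and let
$m_i$, $i=1,2,3$, be a general line meeting $a_i$ and $a_{i+3}$. Let $Q$ be
the quadric through $m_1,m_2,m_3$. Then:
\begin{enumerate}
\item the quartics containing these nine lines form a pencil;
\item this pencil cuts on~$Q$, residually to $m_1+m_2+m_3$, a pencil of curves
with eight base points, counted with multiplicity;
\item for at least one base point, the common transversal~$l$ of $m_1,m_2,m_3$
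through this point lies on a smooth quartic of the pencil, and the ten lines
$a_j,m_i,l$ form the Petersen graph.
\end{enumerate}
\end{theorem}

We also exhibit a Petersen graph on the Fermat quartic. For the Clebsch graph,
our existence proof is arithmetical and does not produce an equation.

In \S\,\ref{S.graphs} we compare realizations in different characteristics and
reduce Theorem~\ref{th.main} to a short list of parameters. The graphs on this
list are treated one at a time in \S\,\ref{S.Petersen}--\S\,\ref{S.large}.

\section{Regular graphs of lines}\label{S.graphs}

We fix the lattice theoretic language in \S\,\ref{s.prelim} and use it in
\S\,\ref{s.char} to pass between characteristics. The feasible parameters are
found in \S\,\ref{s.param}, and the proof of Theorem~\ref{th.main} is
assembled in \S\,\ref{s.proof}.

\subsection{Preliminaries (see \cite{DIS,D.lines,Huy})}\label{s.prelim}
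Let $\bU$ be the hyperbolic plane and $\bL$ the even unimodular lattice of
signature $(3,19)$. A \emph{polarized lattice} is an even lattice~$N$ of
signature $(1,\rank N-1)$ with a vector~$h$ of square~$4$. It is
\emph{admissible} if it has no vector~$e$ with
\[
e^2=-2,\ e\cdot h=0\qquad\text{or}\qquad e^2=0,\ e\cdot h=2.
\]
We use the following standard facts.
\begin{enumerate}
\item[(a)] The N\'eron--Severi lattice of a smooth quartic is admissible.
Conversely, let $X$ be a $K3$-surface and $\NS(X)\ni h$ admissible. Then an
isometry of $\NS(X)$ takes~$h$ to a very ample class, see~\cite{SD}. By the
Riemann--Roch theorem, each class of square~$-2$ and degree~$1$ on a smooth
quartic is the class of a line.
\item[(b)] An even hyperbolic lattice~$N$ of rank at most~$20$ embeds
primitively into~$\bL$ if $N^\vee\!/N$ is generated by fewer than $22-\rank N$
elements. More generally, it suffices that $N\otimes\Z_\ell$ embed primitively
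into $\bL\otimes\Z_\ell$ for each prime $\ell\mid\det N$. See
\cite[Theorem~1.12.2 and Corollary~1.12.3]{Nik}.
\item[(c)] If a $K3$-surface~$X$ has $\rank\NS(X)>20$, then $p>0$, the rank
is~$22$, and $\det\NS(X)=-p^{2\sigma}$ for some $\sigma\ge1$. Moreover,
$\NS(X)\otimes\Z_p=M_0\oplus M_1(p)$, where $M_0$ and~$M_1$ are unimodular,
$\rank M_1=2\sigma$, and $M_1$ is not a sum of hyperbolic planes,
see~\cite{RuS}.
\item[(d)] A smooth quartic contains at most $64$ lines, see~\cite{RS}.
\end{enumerate}

Let $\Gamma$ be a graph with adjacency matrix~$A$. Give $\Z\Gamma$ the Gram
matrix $B:=A-2I$, and adjoin a vector~$h$ with $h^2=4$ and $h\cdot v=1$ for
each vertex~$v$. Denote by $N(\Gamma)$ the quotient of $\Z\Gamma+\Z h$ by its
radical. If $\Gamma$ is realized on a smooth quartic~$X$, then $N(\Gamma)$ is
the sublattice of $\NS(X)$ spanned by the lines and the plane section. Indeed,
this sublattice contains~$h$, so it is nondegenerate by the Hodge index
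theorem.

Assume that $\Gamma$ is $k$-regular, $k\ge3$, with $n$ vertices, and let
$\Sigma$ be the sum of the vertices. Then
\begin{equation}\label{eq.h}
h':=h-\frac{\Sigma}{k-2}\quad\text{is orthogonal to $\Z\Gamma$, and}\quad
(h')^2=4-\frac{n}{k-2}.
\end{equation}
Since $\Sigma^2>0$, a graph realized on a smooth quartic must have second
largest eigenvalue at most~$2$ and satisfy
\begin{equation}\label{eq.rank}
n\ge4(k-2),\qquad \rank B\le22,\qquad \rank B\le21\ \text{ if }\ n>4(k-2).
\end{equation}

For $u=\sum u_vv\in\R\Gamma$, put $|u|^2:=\sum u_v^2$. We also use the
quadratic form
\[
q(e):=\tfrac14(e\cdot h)^2-e^2,
\]
which does not change when a multiple of~$h$ is added to~$e$.

\begin{lemma}\label{lem.adm}
Let $\Gamma$ be $k$-regular, $k\ge3$, with $n\ge4(k-1)$ vertices and second
largest eigenvalue at most~$1$. Then $q(u)\ge|u|^2$ for all $u\in\R\Gamma$,
and $N(\Gamma)$ is an admissible polarized lattice of rank $n+1$.
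\end{lemma}

\begin{proof}
The matrix of~$q$ on $\R\Gamma$ is $2I-A+\frac14J$, where $J$ is the all-one
matrix. Its eigenvalue on the constants is $2-k+n/4\ge1$, and the other
eigenvalues are at least $2-1=1$. This proves the inequality. It follows that
$\Z\Gamma+\Z h$ is nondegenerate and hyperbolic.

Suppose that $u+\kappa h$, $u\in\Z\Gamma$, violates admissibility. Then
$q(u)\in\{1,2\}$ and $\sum u_v$ is even. Hence $u=\pm v\pm w$ for two distinct
vertices. But $q(v+w)=5-2v\cdot w$ and $q(v-w)=4+2v\cdot w$ both exceed~$2$.
\end{proof}

\begin{lemma}\label{lem.unimodular}
Suppose that the nonzero eigenvalues of~$B$ are integers not divisible by a
prime~$\ell$. Then $(\Z\Gamma/\ker B)\otimes\Z_\ell$ is unimodular.
\end{lemma}

\begin{proof}
We have $B\,g(B)=0$ for an integral polynomial~$g$ with $\ell\nmid g(0)$.
Hence $\Z_\ell\Gamma=\ker B\oplus\ker g(B)$. This sum is orthogonal with
respect to the unimodular form $|\cdot|^2$, and $B$ is invertible on the
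second summand.
\end{proof}

\subsection{Changing the characteristic}\label{s.char}
To obtain quartics in characteristic~$p$, we reduce a suitable $K3$-surface of
Picard number~$20$ at a split prime. This device is well known,
cf.~\cite{Shimada}. We need it for a prescribed prime and with control over
the curves of low degree.

\begin{proposition}\label{prop.exist}
Let $N\subset\bL$ be a primitive admissible polarized sublattice of rank at
most~$19$, and let $T:=N^\perp$. If $p>0$, assume that $T\otimes\Z_p$ contains
$\bU\otimes\Z_p$. Then, for any $b\ge2$, there are a smooth quartic~$X$
over~$\Bbbk$ and an embedding $N\subset\NS(X)$ such that $h$ is the class of a
plane section and the classes of all irreducible curves of degree at most~$b$
lie in~$N$.
\end{proposition}

\begin{proof}
Consider the positive definite planes $W\subset T\otimes\R$. For each vector
$e\in\bL\smallsetminus N$ with $e^2\ge-2$ and $|e\cdot h|\le b$, the planes
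orthogonal to~$e$ form a closed nowhere dense subset. These subsets form a
locally finite family. Indeed, if $e\perp W$, the projection of~$e$ to the
negative definite space $(W+\R h)^\perp$ has square at least $-2-b^2/4$, so
that $e$ stays bounded as $W$ ranges over a compact set. Thus the planes
orthogonal to no such~$e$ form a nonempty open set.

If $p>0$, the planes $W\subset T\otimes\Q_p$ with
$W\cap(T\otimes\Z_p)\cong\bU\otimes\Z_p$ also form a nonempty open set. By
weak approximation on the Grassmannian, there is a rational plane~$W$
satisfying both conditions.

Let $T_0:=W\cap T$ and $S:=T_0^\perp\subset\bL$. Every $e\in S$ with
$e^2\ge-2$ and $|e\cdot h|\le b$ lies in~$N$; in particular, $S$ is
admissible. By~(a), it suffices to find a $K3$-surface over~$\Bbbk$ with
N\'eron--Severi lattice~$S$. By~\cite{SI}, there is such a surface~$Y$
over~$\bar\Q$, and this settles the case $p=0$.

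Let $p\ge5$. A $K3$-surface of Picard number~$20$ has potentially good
reduction at the primes over~$p$, see~\cite{Mat}. Let $X$ be a reduction
of~$Y$, a $K3$-surface over~$\bar\F_p$. Specialization embeds $S$ into
$\NS(X)$, and the quotient has no torsion prime to~$p$, see
\cite[Proposition~3.6]{MP}. By the choice of~$W$, the number
$\det S=-\det T_0$ is a square in~$\Z_p^\times$. In particular,
$S\otimes\Z_p$ is an orthogonal summand of $\NS(X)\otimes\Z_p$.

If $\rank\NS(X)>20$, then (c) gives $\sigma=1$, and the complement of this
summand is $M_1(p)$. Comparing determinants, we get $\det M_1=-1$ modulo
squares. Then $M_1$ is a hyperbolic plane, contrary to~(c). Hence
$\rank\NS(X)=20$. The index of~$S$ is a power of~$p$ and $p\nmid\det S$, so
$\NS(X)=S$.
\end{proof}

\begin{corollary}\label{cor.transfer}
Let $\Gamma$ be any graph with $\rank N(\Gamma)\le19$, and let $p=0$ or
$p\nmid6\det N(\Gamma)$. Then $\Gamma$ is realized on a smooth quartic
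over~$\Bbbk$ if and only if it is realized on a smooth quartic over~$\C$.
\end{corollary}

\begin{proof}
Suppose that $\Gamma$ is realized on a smooth quartic~$X$ over one of the two
fields. Let $N$ be the primitive hull of $N(\Gamma)$ in $\NS(X)$. It is
admissible, and $\det N$ divides $\det N(\Gamma)$.

For each prime~$\ell$ other than the characteristic, $N\otimes\Z_\ell$ is
primitive in the \'etale cohomology $H^2(X,\Z_\ell(1))\cong\bL\otimes\Z_\ell$.
By~(b), the lattice~$N$ embeds primitively into~$\bL$. If $p>0$, then
$N^\perp\otimes\Z_p$ is unimodular of rank at least~$3$, so it contains a
hyperbolic plane. Proposition~\ref{prop.exist} now applies over both fields,
and the vertices of~$\Gamma$ are represented by lines, see~(a).
\end{proof}

\subsection{Classification of parameters}\label{s.param}
The following observation is classical, cf.~\cite{DIS}. Two intersecting lines
on a smooth quartic span the tangent plane at their common point, and any line
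on the surface meeting both lies in this plane. Hence each edge of a realized
graph belongs to a unique maximal clique, which has at most four vertices. For
a strongly regular graph, all maximal cliques have $\lambda+2$ vertices, and
so
\begin{equation}\label{eq.lambda}
\lambda\le2,\qquad(\lambda+1)\mid k.
\end{equation}
If $\lambda=2$, each maximal clique is a whole plane section, and every other
line meets exactly one of its four lines. Then the graph is the collinearity
graph of a generalized quadrangle of order $(3,k/3-1)$.

\begin{proposition}\label{prop.param}
A strongly regular graph realized on a smooth quartic is either listed in
Theorem~\ref{th.main} or has parameters
\[
(50,7,0,1),\qquad(56,10,0,2),\qquad\text{or}\qquad(64,18,2,6).
\]
\end{proposition}

\begin{proof}
We refer to~\cite{BvM} for the standard facts on strongly regular graphs,
including the uniqueness of the graphs with parameters $(9,4,1,2)$,
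$(10,3,0,1)$, and $(16,5,0,2)$. If $k=2$, the graph is $K(2,2)$ or the
pentagon, so let $k\ge3$. Denote the eigenvalues of~$A$ by $k>r>-t$.

If $r$ is irrational, the parameters are $(4\mu+1,2\mu,\mu-1,\mu)$, where
$4\mu+1$ is not a square. By~\eqref{eq.lambda}, only $(13,6,2,3)$ is left.
This is impossible, as $39$ edges cannot be partitioned into cliques with six
edges each.

Thus $r\in\{0,1,2\}$, $t\ge2$ is an integer, and
\[
\mu=\lambda+t-r\ge1,\qquad k=\mu+rt,\qquad
n=1+k+\frac{k(r+1)(t-1)}{\mu}.
\]

\emph{The case $r=0$.} The graph is complete multipartite. Since each edge
lies in a unique maximal clique, there are two parts. Then
$2k=n\ge4(k-2)$ gives $k\le4$.

\emph{The case $r=1$.} Here $\rank B=n$, and we apply~\eqref{eq.rank}.
\begin{itemize}
\item If $\lambda=0$, then $(n,k)=(6t-2,2t-1)$, and $n\le22$ gives $t\le4$.
For $t=4$ we have $\rank B=22$ and $n>4(k-2)$, which is excluded. The values
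$t=2,3$ give the Petersen and Clebsch graphs.
\item If $\lambda=1$, then $(n,k)=(6t-3,2t)$, and $n\ge4(k-2)$ forces $t=2$.
This is the $3\times3$ grid.
\item If $\lambda=2$, then $k=2t+1$ is divisible by~$3$. For $t=4$ the
number~$n$ is not an integer, and for $t\ge7$ it exceeds~$22$.
\end{itemize}

\emph{The case $r=2$.} The multiplicity of~$-t$ is $g=(k+2n-2)/(t+2)$, and
$n\le64$ by~(d).
\begin{itemize}
\item If $\lambda=0$, then $k=3\mu+4$ and $n=12\mu+26+12/\mu$. Hence $\mu=1$
or~$2$, and the parameters are $(50,7,0,1)$ or $(56,10,0,2)$.
\item If $\lambda=1$, then $(n,k)=(12t-3,3t-1)$ and $k$ is even, so $t=3$
or~$5$. The first value gives $g=72/5$. The second gives $(57,14,1,4)$, and
there is no such graph by~\cite{WB}.
\item If $\lambda=2$, then $(n,k,\mu)=(12t-8,3t,t)$ and $g=27-72/(t+2)$, so
$t=2$, $4$, or~$6$. For $t=2$ the quadrangle is the $4\times4$ grid. For $t=4$
it is $W(3)$ or $Q(4,3)$, see \cite[\S\,6.2]{PT}. For $t=6$ the parameters are
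$(64,18,2,6)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
The ten graphs are realized in the sections indicated in the table. The three
additional parameter sets in Proposition~\ref{prop.param} are ruled out in
\S\,\ref{s.50}--\S\,\ref{s.64}.\qed

\section{The Petersen graph ($n=10$)}\label{S.Petersen}

We label the vertices $a_1,\dots,a_6,m_1,m_2,m_3,l$ as in
Theorem~\ref{th.Petersen}.

\subsection{The Fermat quartic}\label{s.Fermat}
Let $\zeta$ be a primitive eighth root of unity and $i:=\zeta^2$. The smooth
quartic $x^4-y^4-z^4+w^4=0$ contains three families of sixteen lines:
\begin{alignat*}{3}
A(a,b)&\colon\quad &x&=i^ay,\ z=i^bw,\qquad &&a,b\in\Z/4,\\
B(c,d)&\colon\quad &x&=i^cz,\ y=i^dw,\qquad &&c,d\in\Z/4,\\
C(\xi,\eta)&\colon\quad &x&=\xi w,\ y=\eta z,\qquad &&\xi^4=\eta^4=-1.
\end{alignat*}
Two lines of the same family meet if and only if they have the same first or
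the same second parameter. For lines of different families, substitution shows
that
\begin{itemize}
\item $A(a,b)$ meets $B(c,d)$ if and only if $a-b=c-d$;
\item $A(a,b)$ meets $C(\xi,\eta)$ if and only if $i^{a+b}=\xi/\eta$;
\item $B(c,d)$ meets $C(\xi,\eta)$ if and only if $i^{c+d}=\xi\eta$.
\end{itemize}
Take for $a_1,\dots,a_6$ the hexagon
\[
A(0,3),\quad A(0,2),\quad A(1,2),\quad A(1,0),\quad A(2,0),\quad A(2,3).
\]
Along it, $a-b$ takes the values $1,2,3,1,2,3$ and $a+b$ takes the values
$3,2,3,1,2,1$. Hence the lines
\[
m_1:=B(1,0),\qquad m_2:=C(\zeta,-\zeta),\qquad m_3:=B(0,1),\qquad
l:=C(\zeta,\zeta)
\]
complete the hexagon to the Petersen graph.

The same surface realizes the other small graphs in Theorem~\ref{th.main}. The
pentagon is an induced subgraph of the Petersen graph. The lines $A(a,b)$ form
the $4\times4$ grid, which contains the $3\times3$ grid. The lines $A(a,a)$
and $B(c,c)$ form $K(4,4)$, which contains $K(3,3)$ and $K(2,2)$.

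\subsection{The residual curve}\label{s.residual}
For Theorem~\ref{th.Petersen} we need a quartic with fewer curves of low
degree. Let $\Gamma$ be the Petersen graph and $N:=N(\Gamma)$. The eigenvalues
of the Gram matrix of $\Z\Gamma$ are $1,-1,-4$, with multiplicities $1,5,4$.
By Lemma~\ref{lem.adm}, the lattice~$N$ is admissible of rank~$11$, and
\eqref{eq.h} gives $\det N=2^9\cdot3$. By~(b), it embeds primitively
into~$\bL$. For $p\ge5$, the lattice $N^\perp\otimes\Z_p$ is unimodular of
rank~$11$, so it contains a hyperbolic plane.

Let $X$ be a quartic given by Proposition~\ref{prop.exist} with $b=7$. Put
\[
C:=a_1+\dots+a_6+m_1+m_2+m_3\subset X.
\]
Then $C^2=6$, and the class $4h-C$ has degree~$7$ and square~$-2$.

\begin{lemma}\label{lem.residual}
The linear system $|4h-C|$ on~$X$ consists of a single reduced irreducible
curve~$C'$.
\end{lemma}

\begin{proof}
Choose five points on each line of~$C$, including all twelve nodes. This makes
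$45-12=33$ points, and any quartic through them contains~$C$. Quartic forms
make up a space of dimension~$35$, so $|4h-C|$ is not empty. Since the square
is negative, it remains to show that every member is reduced and irreducible.

Suppose that a member is not. The class of each of its components lies in~$N$
and is uniquely of the form $D=\kappa h-u$, $u\in\Z\Gamma$. Counted with
multiplicities, the coefficients~$\kappa$ sum to~$4$ and the degrees
$\delta:=D\cdot h$ sum to~$7$. Hence some component has
\[
1\le\delta\le6,\qquad 7\kappa\ge4\delta.
\]
Put $j:=u\cdot h=4\kappa-\delta$. The spectrum of the Gram matrix gives
\[
u^2\le\frac{j^2}{10}-\Bigl(|u|^2-\frac{j^2}{10}\Bigr).
\]
Since $|u|^2\ge j^2/10$ and, $u$ being integral, $|u|^2\ge j$, we obtain
\begin{equation}\label{eq.u}
u^2\le\frac{j^2}{10},\qquad u^2\le\frac{j^2}{5}-j.
\end{equation}

We have $D^2=4\kappa^2-2\kappa j+u^2\ge-2$. The first inequality
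in~\eqref{eq.u} yields
\[
\delta^2+12\kappa\delta-24\kappa^2\ge-20.
\]
In our range, this leaves $(\kappa,\delta)=(1,1)$, $(2,3)$, or $(3,5)$. In
these cases $j=2\kappa+1$ and $D^2=u^2-2\kappa$. The second inequality
in~\eqref{eq.u} bounds $D^2$ from above by $-16/5$, $-4$, and $-16/5$,
respectively. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th.Petersen}}\label{s.construction}
Let $\mathcal C$ be the variety of configurations $(a_j,m_i)$ with incidence
graph $\Gamma\smallsetminus l$. This graph has no triangles, so no three of
the lines are concurrent. A configuration is therefore given by the six
vertices of the hexagon and one more point on each side. Hence $\mathcal C$ is
irreducible of dimension~$24$.

Call a configuration \emph{good} if the quartics through it form a pencil, no
member of this pencil contains~$Q$, and the residual pencil on~$Q$ has no
fixed components. There is always at least a pencil of such quartics, so this
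is an open condition on~$\mathcal C$.

For a good configuration, the residual curves on~$Q$ have bidegree $(1,4)$.
Hence there are eight base points, and statements (1) and~(2) hold. The
residual curves have degree~$1$ on each common transversal~$l$ of
$m_1,m_2,m_3$. Thus a basis of the pencil restricts to two linear forms
on~$l$, not both zero. They are linearly dependent if and only if they have a
common zero. We conclude that
\begin{equation}\label{eq.finite}
\parbox{0.8\textwidth}{a transversal lies on a quartic of the pencil if and
only if it passes through a base point, and this quartic is then unique.}
\end{equation}

The configuration $C\subset X$ of \S\,\ref{s.residual} is good. Indeed, by
Lemma~\ref{lem.residual}, the quartics through~$C$ form a pencil whose base
scheme is the reduced curve $C+C'$. The line $l\subset X\cap Q$ is not in this
curve, so no member contains~$Q$. It remains to check that no component of
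$C+C'$ is fixed in the residual pencil.
\begin{itemize}
\item A side~$a_j$ is not in~$Q$, because it meets exactly one of the three
lines~$m_i$.
\item The curve~$C'$ of degree~$7$ is not in~$Q$, because $X\cap Q$ has
degree~$8$ and contains four lines.
\item A line~$m_i$ is not a fixed component of the residual pencil, because
the base scheme is reduced.
\end{itemize}
Hence the general configuration is good.

To prove~(3), consider the variety
\[
\mathcal Z\subset\PP^{34}\times\operatorname{Gr}(2,4)^{10}
\]
of quartics with ten marked lines on them. It is locally defined by $50$
equations, so each component has dimension at least $34+40-50=24$. Let
$\mathcal Z^\circ\subset\mathcal Z$ be the subset where the quartic is smooth
and the lines have the labeled incidence graph~$\Gamma$. It is open, since
intersection numbers are locally constant in smooth families.

Forgetting the quartic and the line~$l$ gives a morphism
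$\mathcal Z^\circ\to\mathcal C$. Its fiber over~$C$ contains~$X$ and is finite
by~\eqref{eq.finite}. Hence the image has dimension~$24$, and the morphism is
dominant. Thus a general configuration extends to a Petersen graph on a smooth
quartic. By~\eqref{eq.finite}, the tenth line passes through a base
point.\qed

\section{The Clebsch graph ($n=16$)}\label{S.Clebsch}

The vertices of the Clebsch graph~$\Gamma$ are the vectors
$\epsilon\in\{\pm1\}^5$ with $\prod\epsilon_i=1$. Two vertices are adjacent if
they differ in four coordinates. The constants, the ten functions
$\epsilon_i\epsilon_j$, and the five functions~$\epsilon_i$ are pairwise
orthogonal eigenvectors of~$B$, with eigenvalues $3$, $-1$, and~$-5$. Hence,
for $u\in\R\Gamma$,
\begin{equation}\label{eq.q}
q(u)=|u|^2+\frac14\sum_{i=1}^5\Bigl(\sum_\epsilon u_\epsilon\epsilon_i\Bigr)^2.
\end{equation}
By Lemma~\ref{lem.adm}, the lattice $N(\Gamma)$ is admissible of rank~$17$,
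and \eqref{eq.h} gives $\det N(\Gamma)=4\cdot5^5$. To cover the case $p=5$, we
pass to an extension of index~$5$.

For $c\in\Z^5$, let $x_c\in\Q\Gamma$ be the vector with coordinates
$\frac15\sum_ic_i\epsilon_i$. It is orthogonal to~$h$ and has integral
products with the vertices, and
\begin{equation}\label{eq.discr}
x_c\cdot x_{c'}=-\frac{16}{5}\sum_ic_ic'_i.
\end{equation}
We have $x_c\in N(\Gamma)$ if and only if $c\equiv0\bmod5$. Thus the
vectors~$x_c$ represent the whole $5$-primary part of the discriminant group.

Take $c=(1,2,0,0,0)$, so that $x_c^2=-16$, and put $N:=N(\Gamma)+\Z x_c$. This
is an even lattice of determinant $4\cdot5^3$.

\begin{lemma}\label{lem.Clebsch}
The lattice $N\ni h$ is admissible.
\end{lemma}

\begin{proof}
It suffices to show that $q>2$ on the four nontrivial cosets of $N(\Gamma)$.
Signed permutations of the five coordinates with an even number of sign
changes act on~$\Gamma$, and they take $c$ to each of its nonzero multiples
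modulo~$5$. Hence we need only consider $u\in x_c+\Z\Gamma$.

This coset contains the vector~$u^0$ whose coordinates depend on
$(\epsilon_1,\epsilon_2)$ as follows:
\[
\begin{array}{ccccc}
(\epsilon_1,\epsilon_2)\colon&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\
u^0_\epsilon\colon&-2/5&-1/5&1/5&2/5
\end{array}
\]
Each value occurs four times, so $|u^0|^2=8/5$ and
$\sum u^0_\epsilon\epsilon_1=-24/5$.

Changing a coordinate of~$u^0$ by a nonzero integer raises $|\cdot|^2$ by at
least $1/5$, and by more than~$2$ unless the integer is~$\pm1$. Thus, if
$q(u)\le2$, then $u$ differs from~$u^0$ in at most two coordinates, each
by~$\pm1$. In this case $|\sum u_\epsilon\epsilon_1|\ge14/5$, and \eqref{eq.q}
gives $q(u)\ge8/5+49/25>2$, a contradiction.
\end{proof}

The group $N^\vee\!/N$ has order $4\cdot5^3$, so it is generated by three
elements. By~(b), there is a primitive embedding $N\subset\bL$. The
complement~$T$ has signature $(2,3)$ and determinant $-4\cdot5^3$.

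If $p\ge7$, then $T\otimes\Z_p$ is unimodular of rank~$5$ and contains a
hyperbolic plane.

Let $p=5$. The $5$-primary part of $N^\vee\!/N$ has a basis formed by the
vectors~$x_{c'}$, where $c'$ runs over the last three coordinate vectors
of~$\Z^5$. The discriminant form of~$T$ is opposite to that of~$N$.
By~\eqref{eq.discr}, we therefore have $T\otimes\Z_5=T'\oplus T''(5)$, where
$T'$ and~$T''$ are unimodular of ranks $2$ and~$3$ and $\det T''$ is a square.
Then $\det T'=-1$ modulo squares, so $T'$ is a hyperbolic plane.

Thus Proposition~\ref{prop.exist} applies for every $p\ne2,3$, and the Clebsch
graph is realized on a smooth quartic over~$\Bbbk$.

\section{Larger graphs}\label{S.large}

All remaining graphs have $r=2$. In the notation of the proof of
Proposition~\ref{prop.param}, the nonzero eigenvalues of~$B$ are $k-2$ and
$-t-2$, and $\rank B=g+1$.

\subsection{The case $n=40$}\label{s.40}
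Dolgachev and Pokora \cite[\S\S\,5,\,8]{DP} realize, for $p\ne2,3$, two
non-isomorphic strongly regular graphs with $(n,k)=(40,12)$ on smooth
quartics. By Proposition~\ref{prop.param}, these are the collinearity graphs
of $W(3)$ and $Q(4,3)$.

\subsection{The case $n=50$}\label{s.50}
For the parameters $(50,7,0,1)$ of the Hoffman--Singleton graph, we have
$\rank B=22$ and $n>4(k-2)$. This contradicts~\eqref{eq.rank}.

\subsection{The case $n=56$}\label{s.56}
For the parameters $(56,10,0,2)$ of the Gewirtz graph, we have $\rank B=21$,
the nonzero eigenvalues of~$B$ are $8$ and~$-6$, and $(h')^2=-3$
in~\eqref{eq.h}. Hence $N(\Gamma)$ has rank~$22$, and a realization requires
$p>0$. By Lemma~\ref{lem.unimodular} and~\eqref{eq.h}, the lattice
$N(\Gamma)\otimes\Z_p$ is unimodular for $p\ge5$. Then so is
$\NS(X)\otimes\Z_p$, contrary to~(c).

\subsection{The case $n=64$}\label{s.64}
For the parameters $(64,18,2,6)$, we have $\rank B=19$, the nonzero
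eigenvalues of~$B$ are $16$ and~$-8$, and $16h=\Sigma$ in $N(\Gamma)$
by~\eqref{eq.h}. Thus $N(\Gamma)$ has rank~$19$ and, by
Lemma~\ref{lem.unimodular}, its determinant is a power of~$2$.

By Corollary~\ref{cor.transfer}, a realization over~$\Bbbk$ would give one
over~$\C$. The maximal cliques of~$\Gamma$ would then be $64\cdot6/4=96$ plane
sections, each consisting of four lines. However, a smooth complex quartic has
at most~$72$ such sections, see \cite[\S\,3]{D.split}. Hence $\Gamma$ is not
realized.

\begin{remark}
Theorem~\ref{th.main} fails in characteristic~$3$. There, the $112$ lines of
the Fermat quartic form a strongly regular graph with parameters
$(112,30,2,10)$, which has induced subgraphs with parameters $(81,20,1,6)$ and
$(56,10,0,2)$, see~\cite{BvM}. The realizations in \S\,\ref{s.Fermat} remain
valid in this characteristic.
\end{remark}

\end{document}
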